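\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\Cl}{C_\ell^{(k)}}
\newcommand{\cW}{\mathcal W}

\title{The tight cycles of codegree Tur\'an density one third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\ge3$ we determine which long $k$-uniform tight cycles $\Cl$ have codegree Tur\'an density $1/3$. This happens exactly when $m=k/\gcd(k,\ell)$ is odd and greater than one, and either $3\mid m$ or $\gcd(k,\ell)\le3$. We also show that the density is at least $1/4$ whenever $k\nmid\ell$.
\end{abstract}

\maketitle

\section{Introduction}

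Let $H$ be a $k$-uniform hypergraph, or \emph{$k$-graph}. The \emph{neighbourhood} $N(S)$ of a set $S$ of $k-1$ vertices consists of the vertices that complete $S$ to an edge, and the \emph{minimum codegree} of $H$ is the least size of such a neighbourhood. Write $\operatorname{ex}_{k-1}(n,F)$ for the largest minimum codegree of an $F$-free $k$-graph on $n$ vertices. Mubayi and Zhao~\cite{MZ} proved the existence of the \emph{codegree Tur\'an density}
\[
\gamma(F)=\lim_{n\to\infty}\frac{\operatorname{ex}_{k-1}(n,F)}{n}\,.
\]

For $\ell>k$ the \emph{tight cycle} $\Cl$ has $\ell$ cyclically ordered vertices, and its edges are the sets of $k$ consecutive ones. If $k\mid\ell$, then $\gamma(\Cl)=0$ by a theorem of Erd\H os~\cite{E}. From now on we assume $k\nmid\ell$ and put
\[
d=\gcd(k,\ell)\qquad\text{and}\qquad m=k/d\,.
\]

Piga, Sanhueza-Matamala, and Schacht~\cite{PSS} proved that $\gamma(C^{(3)}_\ell)=1/3$ for $\ell\in\{10,13,16\}$ and $\ell\ge19$, and they raised the problem for higher uniformities. Ma~\cite{Ma} extended their theorem to all $\ell\ge10$; for shorter cycles see~\cite{C57}. For general $k$ the following is known.
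\begin{enumerate}[label=\upshape(\Alph*)]
\item\label{A} Han, Lo, and Sanhueza-Matamala~\cite{HLS}: if $m$ is even, then $\gamma(\Cl)\ge1/2$, with equality for $\ell\ge2k^2$.
\item\label{B} Ma and Rong~\cite{MR}: if $m$ is odd and $\ell\ge20k^2$, then
\[
\max\{1/p,1/t\}\le\gamma(\Cl)\le1/3\,,
\]
where $p$ is the least prime factor of $m$ and $t$ is the least odd integer with $t\ge\max\{3,d\}$.
\end{enumerate}
The bound $1/p$ goes back to~\cite{HLS}. For large $\ell$, the upper bound in~\ref{B} was obtained independently by Balogh, Luo, and Sankar (see~\cite[Section~5]{LZ}).

These results leave open the case that $m$ is coprime to $6$ and $d\ge4$. There the lower bound in~\ref{B} is at most $1/5$ and can be arbitrarily small. We improve both bounds throughout this case. The following construction uses the method of edge types from~\cite{MR}, but needs only four vertex classes. Together with~\ref{A} it shows that $\gamma(\Cl)\ge1/4$ whenever $k\nmid\ell$.

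\begin{exmp}\label{ex}
Let $m\ge3$ be odd. Write each integer as $s=q(s)m+r(s)$ with $0\le r(s)<m$, and set
\[
\Lambda=\big\{(s,t)\in\mathbb Z^2\colon r(s)\equiv r(t)\equiv q(s)+q(t)\pmod 2\big\}\,.
\]
When $s$ increases by one, exactly one of $q(s)$ and $r(s)$ changes parity. It is $q(s)$ precisely when $m\mid s+1$, and then both remainders are even. Hence a \emph{window} $\{s,s+1\}\times\{t,t+1\}$ contains exactly one point of $\Lambda$, unless $m$ divides both $s+1$ and $t+1$. These special windows are pairwise disjoint, and each of them meets $\Lambda$ in two opposite points. On these two points either the difference of the coordinates is constant and $\equiv0\pmod m$, or their sum is constant and $\equiv-1\pmod m$.

Label $n$ vertices as evenly as possible by vectors $a(v)\in\{0,1\}^2$, and let a $k$-set $e$ be an edge if
\[
z(e)=(0,1)+\sum_{v\in e}a(v)\in\Lambda\,.
\]
The extensions of a $(k-1)$-set correspond to the points of a window, so the minimum codegree is at least $\lfloor n/4\rfloor-k+1$.

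Suppose there is a copy $C$ of $\Cl$. Consecutive edges of $C$ are mapped into a common window. So $z$ is either constant on the edges of $C$ or takes the two values in a special window. If an integer linear form $\lambda$ is constant on these values, then double counting gives
\[
\ell\cdot\lambda\big(z(e)-(0,1)\big)=k\sum_{v\in V(C)}\lambda(a(v))\,,
\]
and therefore $\lambda(z(e))\equiv\lambda(0,1)\pmod m$. For constant $z$ this yields $z(e)\equiv(0,1)\pmod m$, and no such point lies in $\Lambda$. For a special window it yields $0\equiv-1$ or $-1\equiv1\pmod m$, which is also false.
\end{exmp}

Our main result says that the upper bound in~\ref{B} is never attained by long cycles in the open case. This identifies the full range in which the theorem of~\cite{PSS} extends to long $k$-uniform cycles.

\begin{thm}\label{thm}
Let $k\ge3$ and $\ell\ge3k^24^k$ with $k\nmid\ell$. Then $\gamma(\Cl)=1/3$ if and only if $m$ is odd and either $3\mid m$ or $d\le3$. If $m$ is coprime to $6$ and $d\ge4$, then
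\[
\frac14\le\gamma(\Cl)<\frac13\,.
\]
\end{thm}

In particular, long tight cycles have codegree Tur\'an densities other than $0$, $1/3$, and $1/2$. In view of \ref{A}, \ref{B}, and Example~\ref{ex}, only the strict inequality remains to be proved.

\section{Proof of Theorem~\ref{thm}}

Let $m$ be coprime to $6$ and $d\ge4$, so that $m\ge5$ and $k\ge4m\ge20$. Assume that $\gamma(\Cl)\ge1/3$. By~\cite{E}, a $\Cl$-free $k$-graph on $n$ vertices has $o(n^{|V(F)|})$ copies of each homomorphic image $F$ of $\Cl$. Passing to random vertex subsets, we obtain $k$-graphs $H_n$ on $n\to\infty$ vertices that have minimum codegree at least $(1/3-o(1))n$ and contain no homomorphic image of $\Cl$.

We shall see that every $(k-2)$-tuple partitions the vertex set into at most three classes, as every vertex does in~\cite{PSS}. Tuples with three classes force a rigid structure (Claims~\ref{c:free}--\ref{c:boxes}). The arithmetic of $m$ and $d$ confines this structure to tuples lying mostly in one of at most three sets (Claims~\ref{c:step}--\ref{c:corner}). Away from these sets we find the cycle.

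We start with the oriented colouring of Sankar~\cite{S}, which extends an idea from~\cite{KLP}. Join two ordered edges of $H_n$ if they differ in exactly one entry, and call the components of the resulting graph \emph{colours}. At least $(n/4)^k$ ordered edges lie within distance $k$ of any given one. So there are at most $4^k$ colours, each of diameter at most $(2k+1)4^k$. The symmetric group acts on the colours by permuting the $k$ positions. We write $i\sim j$ in a colour $c$ if $i=j$ or the transposition $(i\,j)$ fixes $c$. The classes of this equivalence relation are the \emph{blocks} of $c$.

\begin{clm}\label{c:blocks}
Every colour has two or three blocks, and not all of their sizes are divisible by~$m$.
\end{clm}

\begin{proof}
Write $\ell=qk+r$ with $0<r<k$. If all block sizes of a colour are divisible by $m$, then it is fixed by a permutation whose cycles all have length $m$. This permutation is conjugate to the cyclic shift by $r$. Hence some ordered edge $x=(x_1,\dots,x_k)$ has the same colour as $x^0=(x_{r+1},\dots,x_k,x_1,\dots,x_r)$. Since $q$ exceeds the diameter, there are ordered edges $x^0,x^1,\dots,x^q=x$ with consecutive ones differing in at most one entry. In the concatenation $x_1\dots x_r\,x^0x^1\dots x^q$ any $k$ consecutive vertices form an edge. It starts and ends with $x$, so it gives a homomorphic image of $\Cl$, a contradiction. In particular, there are at least two blocks.

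If $u,v$ lie in an edge $e$ and $s\in N(e-u)\cap N(e-v)$, then the replacements $(u,v)\to(s,v)\to(s,u)\to(v,u)$ show that $u$ and $v$ are in the same block. As no four neighbourhoods are pairwise disjoint, there are at most three blocks.
\end{proof}

We may assume that all $H_n$ have the same set of colours with the same action. Their ultraproduct is a coloured $k$-graph on a probability space $(V,\mu)$ in which every neighbourhood has measure at least $1/3$. The powers of $V$ carry symmetric probability measures for which the colours are measurable and Fubini's theorem holds (see~\cite{ES}).

Equalities and inclusions between subsets of $V$ are understood up to null sets, and two sets \emph{meet} if their intersection has positive measure. A statement about \emph{generic} tuples is asserted outside a null set. By Fubini's theorem, deleting entries from a generic tuple or adding almost any vertex keeps it generic. We identify entries with their positions and write $w-u+t$ for the tuple $w$ with $t$ in place of $u$.

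A \emph{face} is a $(k-1)$-tuple and a \emph{ridge} is a $(k-2)$-tuple of distinct vertices. We denote positions $k-1$ and $k$ by $\circ$ and $*$, and their transposition by $\tau$. The colour $c(y)$ of a face $y$ is the common colour of the edges $(y,v)$ with $v\in N(y)$. The \emph{colours of a ridge} $w$ are those of the faces $(w,v)$, and the \emph{class} of such a colour $c$ is $\{v\colon c(w,v)=c\}$. A colour, and its class, is \emph{symmetric} if $\tau c=c$. Thus an entry $u$ of a face $y$ satisfies $u\sim*$ if and only if it lies in a symmetric class of $y-u$.

When only one entry $u$ of a ridge varies, we suppress the others. We then speak of the ridge $u$, write $c(u,v)$ and $N(u,v)$, and let $\sigma$ be the transposition of this position with $\circ$. So $c(v,u)=\sigma c(u,v)$. The following facts are used throughout.
\begin{enumerate}[label=\upshape(F\arabic*)]
\item\label{F1} If $c(w,v)=c$, then $N(w,v)$ lies in the class of $\tau c$. Hence every class has measure at least $1/3$, and $N(w,v)$ is the whole class of $\tau c$ if that class has measure $1/3$. If $(w,v)$ and $(w,v')$ have a common neighbour, then $v$ and $v'$ lie in the same class.
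\item\label{F2} A ridge with an asymmetric colour $c$ is therefore of one of two kinds. It is \emph{split} if its only colours are $c$ and $\tau c$. Otherwise it is a \emph{frame}: it has colours $c_1$, $c_2=\tau c_1$, $c_3=\tau c_3$, with classes $V_1,V_2,V_3$ of measure $1/3$ each.
\item\label{F3} Suppose that, as one entry $u$ ranges over a set $E$ of positive measure, the class of $c$ always contains $E$. Then $u\sim\circ$ in $c$, because $c(u,u')=c(u',u)=c$ for generic $u,u'\in E$. Consequently, for a fixed set $S$, if the class of $c$ at a generic ridge contains $S$, then all entries $u\in S$ satisfy $u\sim\circ$ in $c$.
\item\label{F4} A generic ridge has at least two classes, by \ref{F3} with $S=V$ and Claim~\ref{c:blocks}.
\end{enumerate}

\begin{clm}\label{c:split}
The colours of a split ridge have exactly two blocks.
\end{clm}

\begin{proof}
Let $c$ be such a colour, and suppose that an entry $u$ lies in a block containing neither $\circ$ nor $*$. Take an edge $(u,s,t)$ of colour $c$ and another vertex $u'\in N(s,t)$. The ridge $u'$ has the colours $c$ and $\tau c$. It also has the colour $c(u',u)\in\{\sigma c,\sigma\tau c\}$, which is asymmetric and hence equals $c$ or $\tau c$. So a nontrivial permutation of the three positions fixes $c$. It is not a transposition, so it permutes the three blocks cyclically. As it fixes all other positions, this forces $k=3$, a contradiction.
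\end{proof}

Consider a partition $V=V_1\cup V_2\cup V_3$ into sets of measure $1/3$. The \emph{type} of a tuple is the vector counting its entries in each part. Let $e_1,e_2,e_3$ be the unit vectors, let $\{h,i,j\}=\{1,2,3\}$, and put $f_h=2e_h-e_i-e_j$.

A type of $k$-tuples is a \emph{box} if almost all tuples of that type are edges. A type $y$ of faces is a \emph{wall in direction $h$} if $y+e_i$ and $y+e_j$ are boxes. A \emph{corner} is a set $I$ of measure $1/3$ such that $N(y)=V\setminus I$ for almost all $y\in I^{k-1}$. Two corners that meet are equal. So there are at most three corners, and we fix disjoint representatives for them.

\begin{clm}\label{c:wall}
\begin{enumerate}[label=\upshape(\alph*)]
\item No box has all coordinates divisible by $m$. A wall $y$ in direction $h$ satisfies $m\nmid y_h$, and if $y_h=k-1$, then $V_h$ is a corner.
\item If generic ridges of type $\omega$ have $V_i\cup V_j$ in one symmetric class, then $\omega+2e_h$ is a box.
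\item Let $y$ be a wall in direction $h$. If $y_i\ge1$, then $y-e_i+2e_h$ is a box. In particular, $y_h\ne k-2$, and if $y_i,y_j\ge1$, then $y+f_h$ is a wall in direction $h$.
\end{enumerate}
\end{clm}

\begin{proof}
For a box $x$, two generic tuples in $V_1^{x_1}\times V_2^{x_2}\times V_3^{x_3}$ have the same colour, as we can replace their entries one at a time. So entries from the same part lie in the same block. In a generic face of a wall $y$, the entries from $V_i\cup V_j$ therefore lie in the block of $*$, and those from $V_h$ form the other block. Now (a) follows from Claim~\ref{c:blocks} and~\ref{F1}.

In (b), the part $V_h$ is a second symmetric class by~\ref{F4}, and \ref{F1} applies. For (c), apply (b) with $\omega=y-e_i$. If $y_h=k-2$, this gives the box $ke_h$, contrary to~(a).
\end{proof}

We turn to frames, with the notation of~\ref{F2}. An entry $u$ of a frame $w$ is \emph{exceptional} if $\sigma c_3\in\{c_1,c_2\}$. Let $E(u)$ be the set of vertices $t$ for which $w-u+t$ is a frame with the same colours and the same classes as $w$. By~\ref{F3}, if $E(u)$ meets $V_i$, then $u\sim\circ$ in $c_i$.

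\begin{clm}\label{c:free}
Let $u$ be a non-exceptional entry of a generic frame. Then $E(u)$ has positive measure, and it contains each of the classes $V_1,V_2$ that it meets.
\end{clm}

\begin{proof}
Fix the other entries. Suppose that the first assertion fails for all $u$ in a set $U$ of positive measure. We may assume that these frames have the same colours. Two generic members of $U$ then have different partitions, even as unordered partitions. For any distinct $u,u'\in U$ the set $N(u,u')$ is a class of both. So after shrinking $U$ there is an index $j$ such that $V_j$ is the same set for all $u\in U$.

Take generic $u,u'\in U$ and mark the classes of $u'$ by primes. They share no further class. Hence $N(u,u')=V_j$, and each of the other two classes of $u$ meets both other classes of $u'$. If $j=3$, then for $z\in V_1\cap V_2'$ the sets $N(u,z)=V_2$ and $N(u',z)=V_1'$ meet, which gives $c_1=c_2$. So by symmetry we may assume that
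\begin{equation}\label{eq:twins}
V_2=V_2',\qquad u'\in V_1,\qquad u\in V_1',\qquad V_3\text{ meets }V_3'.
\end{equation}
In particular, $\sigma c_1=c_1$. So far we have not used that $u$ is non-exceptional.

For $z\in V_3\cap V_1'$ the ridge $z$ has the colours $c(z,u')=c_1$, $c_2$, and $c(z,u)=\sigma c_3$. They are distinct, so $z$ is a frame with symmetric class $N(z,u)=V_3$. By Fubini's theorem some $z$ serves a set of $u$ of positive measure. All these $u$ have the same classes, a contradiction.

For the second assertion, suppose that $E(u)$ meets $V_1$, so that $\sigma c_1=c_1$. Take generic $t\in V_1$ and $z\in V_3$. Almost no $u'\in E(u)$ lies in $N(t,z)$, because $N(u',t)=V_2$. Thus $N(t,z)$ meets $V_2=N(u,t)$ or $V_3=N(u,z)$, and \ref{F1} yields
\begin{equation}\label{eq:two}
c(t,z)\in\{c_1,c_3\}\,.
\end{equation}
This, too, holds for exceptional entries. If $c(t,z)=c_1$, then as above $z$ is a frame whose class of colour $\sigma c_3$ is $V_3$. But this class contains $E(u)$, which meets $V_1$. Hence $c(t,z)=c_3$. So the ridge $t$ has colour $c_1$ at $u$, colour $c_2$ on $N(t,u)=V_2$, and colour $c_3$ on $V_3$. That is, $t\in E(u)$.
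\end{proof}

For a given partition and $j\in\{1,2\}$, call a ridge \emph{$j$-good} if it is either a frame with asymmetric classes $V_j$ and $V_3$, or split with classes $V_1\cup V_2$ and $V_3$. In both cases almost every pair in $V_j\times V_3$ extends it to an edge.

\begin{clm}\label{c:rotate}
Let $v$ be a non-exceptional entry of a frame $w$ such that $v\not\sim*$ in $c_3$ and $V_2\subseteq E(v)$. Then $w-v+z$ is $2$-good for almost all $z\in V_3$.
\end{clm}

\begin{proof}
The ridge $z$ has the asymmetric colour $g=\sigma c_3$ on $V_2$ and the colour $\tau g$ on $V_3$. If it is a frame, we are done. Suppose it is split and the class of $\tau g$ meets $V_1$. For a generic $t$ in this intersection, $N(z,t)$ avoids $V_3$ and a positive part of $V_1$. So it meets $V_2=N(v,t)$. Then $\tau g=c(z,t)=c(v,t)=c_1$, which makes $v$ exceptional.
\end{proof}

A colour is \emph{thin} if its blocks have sizes $1$ and $k-1$. A frame is \emph{degenerate} if it has an exceptional entry and $c_1$ is thin. A \emph{family} is a set of positive measure consisting of all frames with prescribed colours, prescribed classes, and each entry in a prescribed class. An entry $u$ is \emph{free} in a family if, for generic members, $E(u)$ contains the class prescribed for~$u$.

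\begin{clm}\label{c:family}
Almost every non-degenerate frame belongs to a family. In a family, all non-exceptional entries in $V_1\cup V_2$ are free, and there is at most one exceptional entry. If there is one, then up to exchanging $V_1$ and $V_2$ it is the only entry in $V_1$. In that case every entry $v\in V_2$ satisfies $v\not\sim*$ in $c_3$, and the family is non-degenerate if and only if such an entry exists.
\end{clm}

\begin{proof}
Let $u$ be an exceptional entry of a generic frame $w$, say $\sigma c_3=c_2$. Let $P$ and $Q$ be the blocks of $\circ$ and $*$ in $c_1$. Since $c_3$ is symmetric, we have $u\in P$, and the blocks of $c_3$ arise from those of $c_1$ by exchanging $u$ and $*$.

An entry in a third block would be non-exceptional and related to $\circ$ in none of the three colours, contrary to Claim~\ref{c:free} and~\ref{F3}. So $P$ and $Q$ are the only blocks. Consequently, the relation between two entries differs in $c_1$ and $c_3$ precisely when one of them is $u$. This shows that $u$ is the only exceptional entry. Note that $u$ is related to $\circ$ only in $c_1$, and an entry in $Q$ only in $c_2$.

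The frame is non-degenerate if and only if $Q$ contains an entry $v$. In that case $V_2\subseteq E(v)$ by Claim~\ref{c:free}, so Claim~\ref{c:rotate} applies to $v$. We deduce the following.
\begin{itemize}
\item[$(\dagger)$] For generic $u'$, if $w-u+u'$ is a frame with the same colours and \eqref{eq:twins} holds, then $u'\in E(u)$.
\end{itemize}
Indeed, take a generic $z\in V_3\cap V_3'$. By Claim~\ref{c:rotate} the face $(w-v+z,u')$ has neighbourhood $V_1$ or $V_3$. With the roles of $u$ and $u'$ exchanged, this neighbourhood is also $V_1'$ or $V_3'$. So the classes coincide.

If $E(u)$ were null for a set of $u$ of positive measure, the proof of Claim~\ref{c:free} would give pairs with different classes satisfying~\eqref{eq:twins}, contrary to~$(\dagger)$. Thus, in a generic non-degenerate frame, resampling any one entry preserves colours and classes with positive probability. Resampling all entries in turn shows that the frames with these colours and classes form a set of positive measure. There are only countably many such sets, and the first assertion follows.

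In a family, \ref{F3} shows that $u$ lies in $V_1$ and that the entries in $V_2$ are exactly those in $Q$. Freeness follows from Claim~\ref{c:free}. Finally, suppose there is a second entry $u''\in V_1$. It is free, so with positive probability a member of the family remains a member when $u$ and $u''$ are exchanged. Hence $u\sim u''$ in both $c_1$ and $c_3$, which we have seen to be impossible.
\end{proof}

\begin{clm}\label{c:boxes}
Let $\cW$ be a non-degenerate family of type $(p,q,r)$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $\cW$ has no exceptional entry, then $(p,q,r+2)$ is a box.
\item After possibly exchanging $V_1$ and $V_2$, we have $q\ge1$, any exceptional entry lies in $V_1$, and one of the following holds.
\begin{enumerate}[label=\upshape(\roman*)]
\item There is a family of type $(p,q-1,r+1)$ with asymmetric classes $V_2$ and $V_3$.
\item The type $(p+1,q-1,r+2)$ is a box. Moreover, $p+q\neq2$, and if $p+q=1$, then $V_3$ is a corner.
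\end{enumerate}
\end{enumerate}
\end{clm}

\begin{proof}
We first observe the following.
\begin{itemize}
\item[$(\ddagger)$] A generic $j$-good ridge with at least two entries in $V_3$ remains $j$-good, and of the same kind, when these entries are replaced by generic vertices of $V_3$.
\end{itemize}
For frames this is Claim~\ref{c:family}. For a split ridge $w$, an entry $u\in V_3$, and a generic $z\in V_3$, the face $(w,z)$ has neighbourhood $V_1\cup V_2$, and $u\sim z\not\sim*$ by~\ref{F3}. So $w-u+z$ has an asymmetric class containing $V_1\cup V_2$, as required.

Choose a non-exceptional entry $v$ of $\cW$ with $v\not\sim*$ in $c_3$. It exists by Claims~\ref{c:blocks} and~\ref{c:family}. It is not in $V_3$ by~\ref{F3}, so we may assume that $v\in V_2$. Any exceptional entry then lies in $V_1$. For generic $w\in\cW$ and $z\in V_3$, the ridge $w'=w-v+z$ is $2$-good by Claim~\ref{c:rotate}. If there is no exceptional entry, then freeness and $(\ddagger)$ show that almost all ridges of type $(p,q-1,r+1)$ are $2$-good. This proves~(a).

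If $w'$ is a frame with positive probability, then (i) holds. So assume that $w'$ is almost always split. We show that almost all ridges of type $(p,q-1,r+1)$ are $1$-good, which gives the box in~(ii). Without an exceptional entry this follows as before.

Let $u$ be exceptional, so that $p=1$. By freeness and $(\ddagger)$ it suffices to show that $w''=w'-u+t$ is $1$-good for generic $t\in V_1$. If $t\in E(u)$, this holds by assumption. Suppose $t\notin E(u)$. As $v$ is free, this condition does not depend on the generic choice of $v\in V_2$. The ridge $w-u+t$ has colour $c_1$ at $u$ and colour $c_2$ on $V_2$. By $(\dagger)$ it cannot have colour $c_3$ on a positive part of $V_3$, so \eqref{eq:two} gives $c(w-u+t,z)=c_1$. Since $v\sim*$ in $c_1$, almost all of $V_2$ lies in a symmetric class of $w''$. On the other hand, the face $(w',t)$ has neighbourhood $V_3$, and $u\not\sim*$ in it, as in $c_3$. So $V_3$ lies in an asymmetric class of $w''$. Thus $w''$ is a frame with asymmetric classes $V_1$ and $V_3$.

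If $p+q=1$, then almost all ridges in $V_3^{k-2}$ are split with classes $V_1\cup V_2$ and $V_3$, so $V_3$ is a corner. If $p+q=2$, then $w'$ has a single entry $s$ outside $V_3$. By $(\ddagger)$, for a set of such $s$ of positive measure, $N(\bar w,s)=V_1\cup V_2$ for almost all $\bar w\in V_3^{k-2}$. So $V_1\cup V_2$ lies in one symmetric class of $\bar w$. By Claim~\ref{c:wall}(b) the type $(0,0,k)$ is a box, contrary to Claim~\ref{c:wall}(a).
\end{proof}

The next two claims concern the boxes of an arbitrary partition into sets of measure $1/3$.

\begin{clm}\label{c:step}
Let $x$ be a box with $x_h\ge1$, $x_i\ge4$, and $x_j\ge2$. Then one of
\[
x+f_h,\qquad x+e_h-e_i,\qquad x+e_h-e_j
\]
is a box, or $x_j=2$ and one of $x-2e_i+2e_h$ and $x-f_i$ is a box.
\end{clm}

\begin{proof}
Generic ridges $w$ of type $x-e_i-e_j$ have a fixed colour $c$ on $V_i$ and the colour $\tau c$ on $V_j$. If $c$ is symmetric, then $x+f_h$ is a box by Claim~\ref{c:wall}(b). So let $c$ be asymmetric.

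Suppose that these ridges include a family. If it has no exceptional entry, then $x+f_h$ is a box by Claim~\ref{c:boxes}(a). Otherwise, by Claim~\ref{c:family}, the exceptional entry lies in $V_j$, we have $x_j=2$, and the family is non-degenerate. Claim~\ref{c:boxes}(b) gives either the box $x-2e_i+2e_h$ or a family with $x_i-2\ge2$ and $x_h+1\ge2$ entries in its asymmetric classes $V_i$ and $V_h$. The latter has no exceptional entry and yields the box $x-f_i$.

It remains to treat the case that almost all $w$ are split. By Claim~\ref{c:split} the entries in $V_h$ share a block with those in $V_i$ or with those in $V_j$, say $V_j$. If a generic $z\in V_h$ had colour $c$, then an entry $z'\in V_h$ of $w$ would satisfy $z'\sim*$ in $(w,z)$. This is impossible, as $w-z'+z$ is split. So the classes of $w$ are $V_i$ and $V_j\cup V_h$, and $x+e_h-e_j$ is a box.
\end{proof}

Call a box \emph{proper} if all its coordinates lie between $1$ and $k-3$.

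\begin{clm}\label{c:walk}
For every proper box $x$ there is an index $i$ such that $x_i\ge k-m+2$ and $V_i$ is a corner.
\end{clm}

\begin{proof}
Let $\Delta$ be the set of types of $k$-tuples with all coordinates at least $m$. We first show that $\Delta$ contains no box.

There is no wall $y$ in direction $h$ with $y_i,y_j\ge m-1$. Otherwise $y+sf_h$ would be a wall for $0\le s<m$, and one of the numbers $y_h+2s$ is divisible by $m$. So if $x$ is a box with $x_h\ge m-1$ and $x_i,x_j\ge m$, then $x+f_h$ is a box by Claim~\ref{c:step}. If $x\in\Delta$ is a box and $x-f_h\in\Delta$, then two such steps show that $x-f_h=x+f_i+f_j$ is a box as well. Hence, of two elements of $\Delta$ that differ by $f_h$, either both or neither are boxes.

Suppose $x\in\Delta$ is a box. As $d\ge4$, the types
\[
(k-2m,m,m),\qquad(k-3m,2m,m),\qquad(k-3m,m,2m)
\]
lie in $\Delta$, and none of them is a box. As $3\nmid m$, one of them, say $z$, satisfies $z_2-z_3\equiv x_2-x_3\pmod3$. Among all pairs of a box $x\in\Delta$ and a non-box $z\in\Delta$ with this congruence, choose one minimising the Euclidean norm of $D=x-z$. The coordinates of $D\ne0$ sum to zero and are congruent modulo~$3$, so $|D_h|\ge2$ for some $h$. Subtract $f_h$ from $x$ if $D_h>0$, and from $z$ otherwise. We stay in $\Delta$, and $\|D\|^2$ drops by $6|D_h|-6>0$, a contradiction.

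We now prove the claim by induction on $\|x\|^2$. Let $x_1\ge x_2\ge x_3$. We have just seen that $x_3\le m-1$, whence $x_1\ge m+1$. Also $x_2\ge2$, as $x$ is proper. Apply Claim~\ref{c:step} with $(i,j,h)=(1,2,3)$. The resulting box is proper and has smaller norm, unless it is $x+e_3-e_2$ and $x_2\le x_3+1$. Outside that case the induction hypothesis applies, and it gives the assertion for $x$, because every coordinate that increased is at most $m+1$.

In the remaining case $y=x-e_2$ is a wall in direction $1$ with $|y_2-y_3|\le1$. By Claim~\ref{c:wall}(c) there are walls in this direction with first coordinates $x_1,x_1+2,\dots$, ending in $k-1$ or $k-2$, and $k-2$ is impossible. So $V_1$ is a corner. Since $k-m$ has the parity of $k-1$ and cannot occur in this sequence, $x_1\ge k-m+2$.
\end{proof}

\begin{clm}\label{c:corner}
In a generic non-degenerate frame, one of the classes is a corner and contains at least $k-m$ entries.
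\end{clm}

\begin{proof}
By Claim~\ref{c:family} it suffices to consider a non-degenerate family. Let it have $p\le q$ entries in the asymmetric classes and $r$ entries in the symmetric one. If it has no exceptional entry, $p\ge1$, and $p+q\ge3$, then Claim~\ref{c:boxes}(a) gives a proper box and we stop.

Otherwise $p\le1$, and Claim~\ref{c:boxes}(b) applies with these values of $p$ and $q$. In case~(ii) we either get a proper box and stop, or the symmetric class is a corner with $k-3$ entries. In case~(i) we get a family with at most one entry in its symmetric class. It is non-degenerate by Claim~\ref{c:family}, and we repeat the argument with it.

From the second round on we have $r\le1$, so the outcome with a corner can only occur in the first round, where it proves the claim. In a later round, case~(i) requires $q\ge k-4$ and decreases this largest coordinate. So the process stops with a proper box.

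The first round increases each coordinate by at most two, and later rounds only increase coordinates that are at most one. By Claim~\ref{c:walk} the box has at least $k-m+2$ entries in a part that is a corner. So the original family has at least $k-m$ entries there.
\end{proof}

Call a tuple \emph{central} if every corner contains at most $k-m-2$ of its entries. Call a ridge \emph{regular} if it is central and has an asymmetric colour that is not thin. By Claims~\ref{c:corner} and~\ref{c:split}, a generic regular ridge is split, and its colours have two blocks, each of size at least two.

\begin{clm}\label{c:start}
The regular ridges have positive measure.
\end{clm}

\begin{proof}
It suffices to find a set of central faces of positive measure whose colours are not thin, for then we can delete an entry $u\not\sim*$. Call the singleton block of a thin colour its \emph{apex}. Let $\alpha$ be the measure of the faces whose apex is an entry, and $\beta$ the measure of those with apex $*$. At any ridge, $\tau$ exchanges the colours with apex $\circ$ and apex $*$, and the measures of their classes lie between $1/3$ and $2/3$. Hence $\beta\le2\alpha/(k-1)$.

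In a $k$-set $T$, call $\{u,u'\}$ a \emph{couple} if $T-u$ has apex $u'$ and $T-u'$ has apex $u$. Distinct couples are disjoint. If $v\notin\{u,u'\}$ and the faces $T-u$ and $T-v$ have a common neighbour, then $T-v$ has apex $u'$ by~\ref{F1}. Suppose that $T$ has three couples, and take a seventh vertex $v\in T$. From each couple choose a vertex whose partner is not the apex of $T-v$. Deleting one of these three vertices or $v$ gives four faces with pairwise disjoint neighbourhoods, which is impossible. So at most four vertices of $T$ lie in couples.

If the entry $u$ is the apex of a face $y$, then every other vertex $u'$ in the class of $u$ at $y-u$ forms a couple with $u$ in $y+u'$. Therefore $\alpha/3\le4/k$, and
\[
\alpha+\beta\le\frac{12(k+1)}{k(k-1)}<\frac23
\]
as $k\ge20$. By Chebyshev's inequality, a random face has at least $k-m-1\ge3k/4-1$ entries in a given corner with probability at most $32(k-1)/(5k-8)^2<1/9$. Since there are at most three corners, the claim follows.
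\end{proof}

An entry $u$ of a split ridge is \emph{attached} to a class if $u\sim\circ$ in the colour of that class. By Claim~\ref{c:split}, every entry is attached to exactly one class.

\begin{clm}\label{c:constant}
Let $u$ be an entry of a split ridge $w$, attached to the class $J$ of colour $c$. Suppose that for almost no $s$ the ridge $w-u+s$ is a frame having the colour $c$. Then for almost all $t\in J$ the ridge $w-u+t$ is split, with the same colours and classes as $w$.
\end{clm}

\begin{proof}
We have $\sigma c=c$. So the ridge $t$ has the colour $c(t,u)=c$, and it is split. If $c(u,s)\ne c(t,s)$, then the ridge $s$ has the asymmetric colour $\sigma c=c$ and the symmetric colour $\sigma\tau c$. It is then a frame, so this happens for almost no $s$.
\end{proof}

By Claim~\ref{c:corner}, the hypothesis of Claim~\ref{c:constant} holds for generic regular ridges.

\begin{clm}\label{c:balanced}
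Both classes of a generic regular ridge have measure greater than $1/3$.
\end{clm}

\begin{proof}
Suppose that such a ridge $w$ has a class $V_1$ of measure $1/3$. Divide the other class into halves $V_2$ and $V_3$ so that every corner disjoint from $V_1$ is one of them. If $V_1$ is a corner, then every entry $u$ attached to $V_1$ lies in $V_1$. Indeed, for generic $t\in V_1$ the generic vertex $u$ lies in the class of $w-u+t$ that equals $V_1$ by Claim~\ref{c:constant}.

Replace the entries attached to $V_1$, one at a time, by generic vertices of $V_1$. Then replace each of the other entries by a generic vertex from whichever of $V_2$ and $V_3$ has fewer entries at that time, choosing $V_2$ in case of a tie. As $k/2\le k-m-2$, a part that is a corner never holds more than $k-m-2$ entries.

Claim~\ref{c:constant} applies at every step. To see this, note that for the current ridge $w$ and generic $s$ the set $N(w,s)$ is $V_1$ or $V_2\cup V_3$. So if $w-u+s$ is a frame, then $V_1$ is one of its classes, and any corner among its classes is one of our three parts. Such a corner holds at most $k-m-1$ entries. By Claim~\ref{c:corner} the frame is degenerate, so its asymmetric colours are thin and differ from those of $w$.

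In the end, almost all ridges of some type $\omega$ are split with classes $V_1$ and $V_2\cup V_3$. Thus $\omega+e_1$ is a wall in direction $1$. As the colours are not thin, $\omega_1\ge1$ and $\omega_2+\omega_3\ge1$. Claim~\ref{c:wall}(c) improves the latter to $\omega_2+\omega_3\ge2$. So one of the two boxes of this wall is proper, contrary to Claim~\ref{c:walk}.
\end{proof}

Call $a$ \emph{attainable} if the regular ridges whose colours have blocks of sizes $a$ and $k-a$ form a set of positive measure.

\begin{clm}\label{c:chain}
If $a\le k-4$ is attainable, then so is $a+2$.
\end{clm}

\begin{proof}
Let $w$ be a generic regular ridge with these block sizes. Denote its classes by $J$ and $J'$ and the sets of entries attached to them by $A$ and $B$, where $|A|=a-1$ and $|B|=k-a-1\ge3$. By Claim~\ref{c:balanced}, both classes have measure strictly between $1/3$ and $2/3$.

We first show that for $v\in B$ and generic $t\in J$,
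\begin{equation}\label{eq:sym}
\text{the classes of $w-v+t$ are $J$ and $J'$, and both are symmetric.}
\end{equation}
By Claim~\ref{c:constant}, the faces $(w-v+s,t)$ with generic $s\in J'$ have one colour, in which $s\sim*$ and $t\not\sim*$. So $J'$ lies in a symmetric class of $w-v+t$. By~\ref{F2} this ridge has no asymmetric colour. If a generic $t'\in J$ were in the same class, then $t\not\sim*$ in $(w-v+t,t')$. This would give $w-v+t'$ an asymmetric colour, which we have just excluded. So the class is $J'$, and \eqref{eq:sym} follows from $\mu(J)<2/3$.

Now add generic vertices $t,t'\in J$ to $w$ one after the other. If there are corners, choose each vertex outside a corner that currently has the most entries, which is possible as $\mu(J)>1/3$. Since $(k+1)/2\le k-m-2$, the resulting $k$-tuple $T$ is central.

Fix $v\in B$ and consider the face $T-v$. By~\eqref{eq:sym} we have $t\sim*$ and $t'\sim*$. For $u\in A$, Claim~\ref{c:constant} allows us to apply \eqref{eq:sym} to $w-u+t'$ in place of $w$, which gives $u\sim*$.

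By~\eqref{eq:sym}, the sets $N(T-v')$ with $v'\in B$ lie in $J$, so they pairwise intersect. For distinct $v',v''\in B-v$, each of the replacements
\[
(v',v'')\to(v,v'')\to(v,v')\to(v'',v')
\]
therefore preserves the colour of the face. Hence $v'\sim v''$ in $T-v$.

By Claim~\ref{c:blocks}, the blocks of $T-v$ are thus $A\cup\{t,t',*\}$ and $B-v$, of sizes $a+2$ and $k-a-2\ge2$. Deleting another entry of $B$ gives a generic regular ridge with these block sizes.
\end{proof}

By Claim~\ref{c:start} some $a$ with $2\le a\le k-2$ is attainable. Since $k-a$ is attainable whenever $a$ is, Claim~\ref{c:chain} shows that all integers of the same parity in this range are attainable. One of them is $m$ or $2m$. So some colour has both block sizes divisible by $m$. This contradicts Claim~\ref{c:blocks} and proves Theorem~\ref{thm}. \qed

\section{Concluding remarks}

Theorem~\ref{thm} does not determine $\gamma(\Cl)$ when $m$ is coprime to $6$ and $d\ge4$. The main question is whether Example~\ref{ex} is optimal for all long cycles in this case. If so, long tight cycles would have exactly the four codegree Tur\'an densities $0$, $1/4$, $1/3$, and $1/2$. The smallest instance is $k=20$ and $d=4$.

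Our proof uses compactness and gives no explicit gap below $1/3$. Claim~\ref{c:blocks} and the bound of three classes per ridge hold for every minimum codegree above $n/4$. However, we also used that the neighbourhoods at a frame are entire classes, which is no longer forced below $n/3$. A first step would be to prove $\gamma(\Cl)\le1/3-c$ in this case for an absolute constant $c>0$.

Finally, the exponential lower bound on $\ell$ enters only through the diameter of the colours. It would be interesting to replace it by a quadratic one, as in \ref{A} and~\ref{B}.

\end{document}
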